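\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Normal approximation of order $n^{-1}$ for convex test functions with application to norms of random sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For smooth even test functions, the error in the multivariate central limit theorem is of order $n^{-1}$. We prove that smoothness can be replaced by convexity. For every even, convex, $1$-Lipschitz function, the error is at most an absolute constant times the sum of the fourth moments of the standardised summands. The summands may be discrete, the constant does not depend on the dimension, and the bound is attained up to a constant by a norm. It follows that all moments of any norm of a standardised multinomial vector converge at rate $n^{-1}$, which answers a question left open by Bani\'c and Elezovi\'c. We also compare Rademacher and Gaussian averages in an arbitrary finite-dimensional normed space.
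\end{abstract}

\section{Introduction}

Many everyday statistics are norms of a centred sum. The total variation and transport distances between a histogram and its expectation are of this kind, as are the largest deviation of a cell count and the square root of Pearson's statistic. The moments of such a statistic are routinely computed as though the sum were Gaussian, and one would like to know what this replacement costs.

Let $X_1,\ldots,X_n$ be independent centred random vectors in $\R^d$ whose sum $S$ has identity covariance. Let $Z\sim N(0,I)$ be independent of them, and put
\[
\beta_0=\sum_{i=1}^n\E|X_i|^4 .
\]
The standard example is $X_i=\xi_i/\sqrt n$, with $\xi_i$ i.i.d.\ and $|\xi_i|$ bounded by a multiple of $\sqrt d$. Then $\beta_0$ is of order $d^2/n$.

The usual estimate treats a norm as an arbitrary Lipschitz function. In the standard example, Wasserstein bounds then give an error of order $d/\sqrt n$; see \cite{bonis}, and \cite{fsww} for recent fourth-moment bounds. Bounds for the probabilities of convex sets \cite{fk,zhilova} are also of order $n^{-1/2}$. For lattice summands neither rate can be improved.

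A norm, however, is even, and the first Edgeworth correction vanishes for even functions. Existing results turn this into an error of order $n^{-1}$ when the test function is smooth \cite{gh,barbour,gpr,gaunt}, when the summands satisfy Cram\'er's condition \cite{br}, or when the norm is Euclidean \cite{gz}. In one dimension, absolute moments were treated in \cite{bahr}, and the functions $(x-s)_+$ in \cite{ej}. These results leave out a general norm of a discrete vector. For instance, Bani\'c and Elezovi\'c \cite{be} study the sum of absolute differences of neighbouring multinomial counts. Their tables indicate that its skewness and kurtosis converge at the rate of the inverse sample size. They prove this for two cells, and leave it open for three or more.

We settle the problem for all norms and in all dimensions. There is an absolute constant $C$ such that
\begin{equation}\label{intro}
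|\E h(S)-\E h(Z)|\le C\beta_0
\end{equation}
for every even, convex, $1$-Lipschitz function $h$. In the standard example this is $O(d^2/n)$, the square of the Wasserstein bound, and Proposition \ref{sharp} shows that this order is optimal. The result is a special case of Theorem \ref{main}, a one-term Edgeworth expansion for convex functions of polynomial growth. For fixed $d$, such an expansion might also be reached by classical Fourier smoothing, but we know of no earlier bound of the form \eqref{intro} with a constant free of the dimension.

We use Stein's method \cite{stein} in the generator form of \cite{barbour90,gotze}. This rests on the operator
\begin{equation}\label{op}
\A g(x)=\Delta g(x)-\ip{x}{\nabla g(x)},
\end{equation}
which satisfies $\E\A g(Z)=0$. Expanding $\E\A g(S)$ produces a third order term, to which the normal approximation can be applied a second time, as in \cite{barbour} and, for even functions, \cite{gpr}. For non-smooth $h$ the expansion is useful only after a Gaussian vector of some variance $t$ has been added to $S$, and for a Lipschitz function this addition can cost $\sqrt{dt}$. The main new estimate, Theorem \ref{smooth}, is that for convex $h$ a variance-preserving addition costs only $\frac92\sqrt{\beta_0t}$. We may therefore take $t$ of order $\beta_0$, and close the argument by a recursion of the kind used in \cite{bolthausen,gotze}.

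Section 2 proves the smoothing estimate. Section 3 contains the expansion and the statement of its optimality. In Section 4 we turn to multinomial statistics and Rademacher averages. Three proofs are deferred to Section 5.

\section{Stein's method for convex test functions}

We begin with notation and some standard Gaussian estimates. For vectors and tensors, $|\cdot|$ and $\ip{\cdot}{\cdot}$ denote the Euclidean (Hilbert--Schmidt) norm and inner product. Fix $p\ge0$ and let $w(x)=(1+|x|)^p$, so that $w(x+y)\le w(x)w(y)$. Define
\[
\HH_p=\{h:\R^d\to\R\text{ convex},\ |\nabla h|\le w\text{ a.e.}\},\qquad
\beta_p=\sum_{i=1}^n\E\big[|X_i|^4w(X_i)^2\big].
\]
We always assume that $\beta_p<\infty$. The main case is $p=0$, in which $w\equiv1$. \emph{Constants written $C$, or implied by $O(\cdot)$, are absolute when $p=0$, and depend only on $p$ and $d$ when $p>0$.}

Let $\varphi$ be the density of $Z$, and let $H_k=(-1)^k\nabla^k\varphi/\varphi$ be the Hermite tensor of order $k$. For $f$ of polynomial growth, write $f_t(x)=\E f(x+\sqrt tZ)$. Then, for any tensor $T$ of order $k$,
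\begin{equation}\label{herm}
\nabla^kf_t(x)=t^{-k/2}\E\big[f(x+\sqrt tZ)H_k(Z)\big],\qquad
\E\ip{T}{H_k(Z)}^2\le k!\,|T|^2 .
\end{equation}
By duality, the second relation gives $|\E[YH_k(Z)]|^2\le k!\,\E Y^2$ for a real random variable $Y$. Apply this, with $k-1$ in place of $k$, to each partial derivative of $h\in\HH_p$ and sum. For $0<t\le1$ and $1\le k\le7$ we obtain
\begin{equation}\label{der}
|\nabla^kh_t(x)|^2\le(k-1)!\,t^{1-k}\,\E w(x+\sqrt tZ)^2\le Ct^{1-k}w(x)^2 .
\end{equation}

Put
\[
\Sigma_i=\E X_iX_i^T,\qquad M=\sum_{i=1}^n(X_iX_i^T-\Sigma_i),\qquad
\kappa=\sum_{i=1}^n\E X_i^{\otimes3}=\E[M\otimes S].
\]
Since $|\E[YS]|^2\le\E Y^2$ for real $Y$,
\begin{equation}\label{kap}
|\kappa|^2\le\E|M|^2\le\beta_0 .
\end{equation}
The same argument applies to any sum whose covariance is at most $I$.

For $h\in\HH_p$ and $0\le t\le1$, set
\[
a=\sqrt{1-t},\qquad g(x)=h_t(ax),\qquad U=aS+\sqrt tZ,\qquad F(t)=\E h(U).
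\]
The function $F$ is continuous, with $F(0)=\E h(S)$ and $F(1)=\E h(Z)$. The heat equation gives
\begin{equation}\label{gen}
F'(t)=\frac{1}{2a^2}\,\E\A g(S),\qquad 0<t<1 .
\end{equation}

Let $X_1',\ldots,X_n'$ be a copy of $X_1,\ldots,X_n$, independent of all other variables, and let $D_i=X_i'-X_i$. For $k=1,2$ define
\[
V_k=\sum_{i=1}^nV_{k,i},\qquad V_{k,i}=\big|\ip{D_i^{\otimes k}}{H_k(Z)}\big|\,D_i .
\]
Thus the weights multiplying $D_i$ are $|\ip{D_i}{Z}|$ for $k=1$ and $|\ip{D_i}{Z}^2-|D_i|^2|$ for $k=2$.

The next lemma bounds a Taylor remainder without using any derivative of $h$ beyond the first. The use of monotonicity together with an antisymmetric weight is akin to the argument of Shao and Zhang \cite{sz} in one dimension, and the exchangeable pair is used much as in \cite{bonis,fk}.

\begin{lemma}\label{key}
Let $h\in\HH_p$ be smooth, with $|\nabla^2h|/w$ bounded. Then, for $0<t<1$ and $k=1,2$,
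\[
\big|4F'(t)+\E\ip{M}{\nabla^2h_t(aS)}\big|\le2t^{-k/2}\,\big|\E\ip{\nabla h(U)}{V_k}\big| .
\]
\end{lemma}

\begin{proof}
Interchanging $X_i$ and $X_i'$ preserves the joint law of all the variables. It sends $S$ to $S+D_i$, $U$ to $U+aD_i$, $D_i$ to $-D_i$, and $V_{k,i}$ to $-V_{k,i}$. Let
\[
q_i(s)=D_i^T\nabla^2g(S+sD_i)D_i,\qquad 0\le s\le1 .
\]
By the interchange,
\[
\E\int_0^1q_i(s)\,ds=\E\ip{D_i}{\nabla g(S+D_i)-\nabla g(S)}
=-2\E\ip{D_i}{\nabla g(S)}=2\E\ip{X_i}{\nabla g(S)} .
\]
Also $\E[D_iD_i^T\mid X_1,\ldots,X_n]=\Sigma_i+X_iX_i^T$, and so $\sum_i\E q_i(0)=\E\ip{2I+M}{\nabla^2g(S)}$. In view of \eqref{gen},
\begin{equation}\label{iden}
a^2\Big(4F'(t)+\E\ip{M}{\nabla^2h_t(aS)}\Big)=\sum_{i=1}^nR_i,\qquad
R_i=\E\Big[q_i(0)-\int_0^1q_i(s)\,ds\Big].
\end{equation}

Clearly $|R_i|\le\E\int_0^1|q_i'(s)|\,ds$. The interchange gives $\E q_i(0)=\E q_i(1)$, so the error formula for the trapezoidal rule gives $R_i=\frac12\E\int_0^1s(1-s)q_i''(s)\,ds$. Hence $|R_i|\le\E\int_0^1|q_i^{(k)}(s)|\,ds$ for both $k=1$ and $k=2$.

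Write $\E_Z$ for integration over $Z$ alone. By \eqref{herm},
\[
q_i^{(k)}(s)=a^{2+k}t^{-k/2}\,\E_Z\Big[\ip{D_i^{\otimes k}}{H_k(Z)}\;D_i^T\nabla^2h(U+asD_i)D_i\Big].
\]
The last factor is nonnegative because $h$ is convex. Taking absolute values therefore affects only the Hermite factor, and the integral over $s$ can be evaluated exactly:
\[
|R_i|\le a^{1+k}t^{-k/2}\,\E\ip{V_{k,i}}{\nabla h(U+aD_i)-\nabla h(U)}
=-2a^{1+k}t^{-k/2}\,\E\ip{V_{k,i}}{\nabla h(U)} .
\]
The equality is one more use of the interchange. Summing over $i$ and substituting in \eqref{iden} proves the lemma.
\end{proof}

\begin{theorem}\label{smooth}
For $h\in\HH_p$ and $0\le t\le1$,
\[
\big|\E h(\sqrt{1-t}\,S+\sqrt tZ)-\E h(S)\big|\le\frac92\sqrt{\beta_0\,t\;\E w(S)^2\,\E w(Z)^2}.
\]
\end{theorem}

\begin{proof}
Replacing $h$ by $h_\eta/\E w(\sqrt\eta Z)$ and letting $\eta\downarrow0$, we may assume that Lemma \ref{key} applies. Given $Z$, the vectors $V_{1,i}$ are independent and symmetric, so
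\[
\E|V_1|^2=\sum_{i=1}^n\E|D_i|^4\le16\beta_0 .
\]
Lemma \ref{key} with $k=1$, the bounds \eqref{der} and \eqref{kap}, and the Cauchy--Schwarz inequality now give
\[
4|F'(t)|\le(1+8)\,t^{-1/2}\sqrt{\beta_0\,\E w(U)^2}.
\]
Use $w(U)\le w(S)w(Z)$ and integrate.
\end{proof}

\begin{remark}
Convexity is essential. Take $d=1$, $n$ even and $X_i=\pm n^{-1/2}$ with equal probabilities, so that $\beta_0=1/n$. Let $h$ be the distance to the lattice $2n^{-1/2}\mathbb Z$. This function is even and $1$-Lipschitz, and $F(0)=0$, while $F(1/n)$ and $F(1)$ are of order $n^{-1/2}$. Both Theorem \ref{smooth} and \eqref{intro} therefore fail for it.
\end{remark}

\section{A second order central limit theorem}

\begin{theorem}\label{main}
For every $h\in\HH_p$,
\begin{equation}\label{edge}
\Big|\E h(S)-\E h(Z)-\frac16\E\big[h(Z)\ip{\kappa}{H_3(Z)}\big]\Big|\le C\beta_p .
\end{equation}
In particular, $|\E h(S)-\E h(Z)|\le C\beta_p$ if $h$ is even or if $\kappa=0$. When $p=0$ the constant $C$ is absolute.
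\end{theorem}

\begin{proof}
The second assertion follows from the first, because $H_3$ is odd. To prove \eqref{edge}, we first expand $F'(t)$, with errors expressed through the best constant in \eqref{edge}. We then solve the resulting inequality for that constant.

\medskip
\noindent\textbf{Proof Part I: Expanding the Stein operator}

\medskip
Let $W$ be a sum of independent centred vectors, with invertible covariance $\Sigma$ and third moment tensor $\kappa_W$. Let $Z_\Sigma\sim N(0,\Sigma)$, and define
\[
\EE_W(f)=\E f(Z_\Sigma)+\frac16\ip{\kappa_W}{\E\nabla^3f(Z_\Sigma)},\qquad
\varepsilon(W)=\sup_{f\in\HH_p}|\E f(W)-\EE_W(f)| .
\]
For non-smooth $f$ the derivatives are moved onto the Gaussian density, so that $\EE_W$ is integration against a signed measure. Note that $\EE_{AW}(f)=\EE_W(f\circ A)$ for an invertible matrix $A$. Our aim is to show that $\varepsilon(S)\le C\beta_p$.

Write $\beta=\beta_p\ge\beta_0$. We have $\E w(S)^2\le C(1+\beta)$. This is trivial for $p=0$, and for $p>0$ it follows from Rosenthal's inequality of order $2p+4$ in each coordinate. Theorem \ref{smooth} with $t=1$, together with \eqref{der} and \eqref{kap}, thus gives the preliminary bound
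\begin{equation}\label{prelim}
\varepsilon(S)\le C\sqrt{\beta(1+\beta)} .
\end{equation}
Fix $n$, $d$ and $p$. Let $K$ be the supremum of $\varepsilon(S)/\beta$ over all sums of $n$ independent centred vectors, some possibly zero, with identity covariance and $\beta<\infty$. Since $\beta\ge\sum_i(\E|X_i|^2)^2\ge d^2/n$, \eqref{prelim} shows that $K<\infty$.

The following lemma, proved in Section 5, carries an approximation for convex functions over to the derivatives of $g$.

\begin{lemma}\label{transfer}
Let $W$ be as above, with $\frac12I\preceq\Sigma\preceq I$. For $h\in\HH_p$, $0<t<1$, $y\in\R^d$ and $k=3,4$,
\begin{align*}
|\E\nabla^kg(Z_\Sigma+y)|&\le Ca^3w(y),\\
|\E\nabla^kg(W+y)-\E\nabla^kg(Z_\Sigma+y)|&\le Ca^3w(y)\big(|\kappa_W|+\varepsilon(W)\,t^{-k/2}\big).
\end{align*}
\end{lemma}

For the rest of Part I, suppose that $\beta\le1/4$. Then $\E|X_i|^2\le1/2$, so $S^{(i)}=S-X_i$ has covariance between $\frac12I$ and $I$. Let $A=(I-\Sigma_i)^{-1/2}$. The sum $AS^{(i)}$ has identity covariance, and its value of $\beta_p$ is at most $2^{p+2}\beta$. If $f\in\HH_p$ then $f\circ A^{-1}\in\HH_p$, since $A^{-1}$ is a contraction. Therefore
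\[
\varepsilon(S^{(i)})\le\varepsilon(AS^{(i)})\le CK\beta .
\]
Also $|\kappa_{S^{(i)}}|\le1$, by \eqref{kap}. Lemma \ref{transfer} now shows that $G_i(y)=\E g(S^{(i)}+y)$ satisfies
\begin{equation}\label{four}
|\nabla^4G_i(y)|\le B\,w(y),\qquad B=Ca^3(1+K\beta t^{-2}).
\end{equation}

By independence,
\[
\E\A g(S)=\sum_{i=1}^n\E\big[\ip{\Sigma_i}{\nabla^2G_i(X_i)}-\ip{X_i}{\nabla G_i(X_i)}\big].
\]
Put $\kappa_i=\E X_i^{\otimes3}$ and $b_i=\E[|X_i|^4w(X_i)]$. Increasing functions of $|X_i|$ are positively correlated, so $\E|X_i|^j\,\E[|X_i|^{4-j}w(X_i)]\le b_i$ for $j=2,3$. Taylor expansion about $0$, with $\E X_i=0$ and \eqref{four}, therefore gives
\begin{align*}
\E\ip{\Sigma_i}{\nabla^2G_i(X_i)}&=\ip{\Sigma_i}{\nabla^2G_i(0)}+O(Bb_i),\\
\E\ip{X_i}{\nabla G_i(X_i)}&=\ip{\Sigma_i}{\nabla^2G_i(0)}+\tfrac12\ip{\kappa_i}{\nabla^3G_i(0)}+O(Bb_i),\\
\ip{\kappa_i}{\nabla^3G_i(0)}&=\ip{\kappa_i}{\E\nabla^3G_i(X_i)}+O(Bb_i).
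\end{align*}
Since $\E\nabla^3G_i(X_i)=\E\nabla^3g(S)$ and $\sum_ib_i\le\beta$, we conclude that
\begin{equation}\label{expand}
\E\A g(S)=-\tfrac12\ip{\kappa}{\E\nabla^3g(S)}+O(B\beta).
\end{equation}

\medskip
\noindent\textbf{Proof Part II: The third order term and the recursion}

\medskip
Let $L\ge4$ be a number to be chosen below; no constant $C$ will depend on it. If $\beta\ge1/L$, then \eqref{prelim} gives $\varepsilon(S)\le C\sqrt L\,\beta$. Suppose instead that $\beta<1/L$, so that Part I applies, and put $t_0=L\beta<1$. Define
\[
\Gamma=\ip{\kappa}{\nabla^3h_1(0)}=\E\big[h(Z)\ip{\kappa}{H_3(Z)}\big].
\]
By \eqref{der} and \eqref{kap}, $|\Gamma|\le C\sqrt\beta$.

We now approximate $S$ by $Z$ in the leading term of \eqref{expand}. Note that $\E\nabla^3g(Z)=a^3\nabla^3h_1(0)$. Lemma \ref{transfer} with $W=S$, $k=3$ and $y=0$ gives
\[
\big|\ip{\kappa}{\E\nabla^3g(S)}-a^3\Gamma\big|\le Ca^3\sqrt\beta\,\big(\sqrt\beta+K\beta t^{-3/2}\big).
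\]
Combining this with \eqref{gen} and \eqref{expand},
\[
\Big|F'(t)+\frac{\sqrt{1-t}}4\,\Gamma\Big|\le C\big(\beta+K\beta^{3/2}t^{-3/2}+K\beta^2t^{-2}\big).
\]
Integration over $(t_0,1)$ yields
\[
\Big|F(t_0)-F(1)-\frac{(1-t_0)^{3/2}}6\,\Gamma\Big|\le C\beta\Big(1+\frac K{\sqrt L}\Big).
\]
Replacing $(1-t_0)^{3/2}$ by $1$ costs at most $C\sqrt\beta\,t_0\le C\sqrt{\beta t_0}=C\sqrt L\,\beta$. By Theorem \ref{smooth}, replacing $F(t_0)$ by $F(0)$ also costs at most $C\sqrt L\,\beta$.

Taking the supremum over $h$, and then over $S$ in both ranges of $\beta$, we obtain
\[
K\le C_1\Big(\sqrt L+\frac K{\sqrt L}\Big),
\]
where $C_1$ depends on neither $L$ nor $n$, and is absolute when $p=0$. Choose $L=\max(4,4C_1^2)$. Since $K$ is finite, $K\le2C_1\sqrt L$, and \eqref{edge} follows.
\end{proof}

\begin{corollary}\label{norms}
Let $\|\cdot\|$ be a seminorm on $\R^d$, and let $\sigma=\sup_{|x|\le1}\|x\|$. With an absolute constant $C$,
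\[
\big|\E\|S\|-\E\|Z\|\big|\le C\sigma\beta_0\le C\sqrt{\pi/2}\;\beta_0\,\E\|Z\| .
\]
\end{corollary}

\begin{proof}
If $\sigma>0$, the function $\|\cdot\|/\sigma$ is even and belongs to $\HH_0$. There is a unit vector $u$ with $\|x\|\ge\sigma|\ip{u}{x}|$ for all $x$, and so $\E\|Z\|\ge\sigma\sqrt{2/\pi}$.
\end{proof}

The rate $n^{-1}$ is attained already for $d=1$, by the absolute value of a simple random walk. The next result, proved in Section 5, shows that the dependence on the dimension is optimal as well.

\begin{proposition}\label{sharp}
Fix $0<\theta\le1$. For even $d$, let $n=\lceil d^2/\theta^2\rceil$. There are i.i.d.\ summands in $\R^d$ and a norm $\|\cdot\|\le|\cdot|$ such that, as $d\to\infty$,
\[
\beta_0\to2\theta^2\qquad\text{and}\qquad\lim\big(\E\|S\|-\E\|Z\|\big)\ge c\,\theta^2,
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{remark}
Consider i.i.d.\ isotropic vectors $\xi_i$ with $\E|\xi_i|^4\le3d^2$, and norms dominated by the Euclidean norm. By Corollary \ref{norms} and Proposition \ref{sharp}, the condition $d=o(\sqrt n)$ makes the error tend to zero uniformly over this class, and it cannot be relaxed to $d\le\theta\sqrt n$ for any $\theta>0$. We have not computed a numerical value for $C$.
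\end{remark}

\section{Application to norms of random sums}

We first consider multinomial statistics. Let $\hat r$ be the vector of relative frequencies in $n$ independent trials with $m\ge2$ cells and positive cell probabilities $r=(r_1,\ldots,r_m)$. Let $G$ be the Gaussian limit of $\sqrt n(\hat r-r)$.

\begin{theorem}\label{multi}
Let $\|\cdot\|$ be a seminorm on $\R^m$. With an absolute constant $C$,
\[
\big|\E\|\sqrt n(\hat r-r)\|-\E\|G\|\big|\le\frac Cn\Big(\sum_{j=1}^m\frac1{r_j}\Big)\E\|G\| .
\]
Moreover, for every integer $k\ge1$,
\[
\big|\E\|\sqrt n(\hat r-r)\|^k-\E\|G\|^k\big|\le\frac{C'}{n},
\]
where $C'$ depends only on $k$, $r$ and the seminorm.
\end{theorem}

\begin{proof}
Equip the hyperplane $\{x:\sum_jx_j=0\}$ with the inner product $\sum_jx_jy_j/r_j$. The centred indicator vector of one trial has identity covariance in this space, and its squared length is $r_j^{-1}-1$ when the trial falls in cell $j$. Hence
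\[
\beta_0=\frac1n\sum_{j=1}^mr_j(r_j^{-1}-1)^2\le\frac1n\sum_{j=1}^m\frac1{r_j},
\]
and the first bound follows from Corollary \ref{norms}. For the second, $\|\cdot\|^k$ is an even function and a constant multiple of a member of $\HH_{k-1}$. The indicator vectors are bounded, so $n\beta_{k-1}$ is bounded in $n$, and Theorem \ref{main} applies.
\end{proof}

The discrete total variation statistic of \cite{be} is $n\|\hat r-r\|$, where
\[
\|x\|=\sum_{j=1}^{m-1}|x_{j+1}-x_j| .
\]
Its cyclic version includes the further term $|x_1-x_m|$.

\begin{corollary}
For every number of cells $m\ge2$ and every positive $r$, the skewness and the excess kurtosis of the discrete total variation statistic, linear or cyclic, differ from their limits by $O(n^{-1})$ as $n\to\infty$. The implied constant depends on $r$.
\end{corollary}

\begin{proof}
Both seminorms are norms on the hyperplane, so $\|G\|$ has positive variance. Skewness and excess kurtosis are scale invariant, and are smooth functions of the first four moments wherever the variance is positive. Apply Theorem \ref{multi} with $k=1,\ldots,4$.
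\end{proof}

Our second application concerns Rademacher sums. Let $\epsilon_i$ be independent fair signs and $\gamma_i$ independent standard normal variables. In a general normed space, the ratio of $\E\|\sum_i\gamma_ix_i\|$ to $\E\|\sum_i\epsilon_ix_i\|$ lies between $\sqrt{2/\pi}$ and a multiple of $\sqrt{\log(n+1)}$; see \cite[Chapter 4]{lt}. For vectors $x_1,\ldots,x_n$ spanning $\R^d$, let
\[
\mu=\max_{i}\;x_i^T\Big(\sum_{j=1}^nx_jx_j^T\Big)^{-1}x_i
\]
be the largest leverage. Corollary \ref{norms} shows that the ratio is close to $1$ when $\mu d$ is small. Lemma \ref{key} with $k=2$ allows us to replace $d$ by $\log d$. The proof is in Section 5.

\begin{theorem}\label{rad}
Suppose that $\lambda=\mu\log(ed)\le1$. For every norm on $\R^d$,
\[
\bigg|\frac{\E\|\sum_i\epsilon_ix_i\|}{\E\|\sum_i\gamma_ix_i\|}-1\bigg|\le C\lambda\log\frac e\lambda,
\]
where $C$ is an absolute constant.
\end{theorem}

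\begin{remark}
This is optimal up to the factor $\log(e/\lambda)$. Take the maximum norm, and repeat each vector $e_j/\sqrt\ell$ exactly $\ell$ times, where $\ell^{-1}\log d\to\lambda$ as $d\to\infty$. The Gaussian average is asymptotic to $s=\sqrt{2\log d}$. The Rademacher average is at most $s^{-1}\{\log(2d)+\ell\log\cosh(s/\sqrt\ell)\}$. The upper limit of their ratio is therefore at most
\[
\frac12+\frac{\log\cosh\sqrt{2\lambda}}{2\lambda}=1-\frac\lambda6+O(\lambda^2).
\]
We do not know whether the factor $\log(e/\lambda)$ can be removed.
\end{remark}

\section{Further proofs}

\noindent\emph{Proof of Lemma \ref{transfer}.}
The matrix $a^2\Sigma+tI$ lies between $\frac12I$ and $I$. Hence
\[
\E g(Z_\Sigma+y)=\E h_{1/2}(Z'+ay),
\]
where $Z'$ is a centred Gaussian vector with covariance at most $I$. Since $\E w(Z')\le\E w(Z)$, \eqref{der} gives
\begin{equation}\label{gauss}
|\E\nabla^jg(Z_\Sigma+y)|\le Ca^jw(y),\qquad3\le j\le7 .
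\end{equation}
This contains the first assertion.

For the second, let $T$ be a tensor of order $k$ with $|T|=1$, and let $f(x)=\ip{T}{\nabla^kg(x+y)}$. By \eqref{herm},
\[
f(x)=a^kt^{-k/2}\,\E\big[h(ax+ay+\sqrt tZ)\ip{T}{H_k(Z)}\big].
\]
For fixed $z$, the function $x\mapsto h(ax+ay+\sqrt tz)$ is $w(y)w(z)$ times a member of $\HH_p$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{herm},
\begin{align*}
|\E f(W)-\EE_W(f)|&\le a^kt^{-k/2}\varepsilon(W)\,w(y)\,\E\big[w(Z)\,|\ip{T}{H_k(Z)}|\big]\\
&\le Ca^kt^{-k/2}\varepsilon(W)\,w(y).
\end{align*}
On the other hand, \eqref{gauss} shows that
\[
|\EE_W(f)-\E f(Z_\Sigma)|=\frac16\big|\ip{T\otimes\kappa_W}{\E\nabla^{k+3}g(Z_\Sigma+y)}\big|\le Ca^3|\kappa_W|\,w(y).
\]
Add the two bounds and take the supremum over $T$. \hfill$\square$

\bigskip
\noindent\emph{Proof of Proposition \ref{sharp}.}
Let $\xi\in\R^d$ have independent coordinates, each a standardised Bernoulli variable with parameter $1/d$. Let $X_1,\ldots,X_n$ be independent copies of $\xi/\sqrt n$. A coordinate $\zeta$ of $\xi$ has $\E\zeta^3\sim\sqrt d$ and $\E\zeta^4\sim d$. Hence $\E|\xi|^4\sim2d^2$, and $\beta_0\to2\theta^2$.

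Write $d=2\ell$, and split $x\in\R^d$ into consecutive pairs $x^{(1)},\ldots,x^{(\ell)}$. Let $\psi(u,v)=\max(u,v,0)$, with even and odd parts $\psi_e$ and $\psi_o$. Define
\[
\|x\|=\frac1{\sqrt\ell}\max_{\pm}\sum_{j=1}^\ell\psi(\pm x^{(j)})
=\frac1{\sqrt\ell}\sum_{j=1}^\ell\psi_e(x^{(j)})+\bigg|\frac1{\sqrt\ell}\sum_{j=1}^\ell\psi_o(x^{(j)})\bigg| .
\]
The first expression shows that this is a norm and that $\|x\|\le|x|$.

The pairs $W_1,\ldots,W_\ell$ of $S$ are i.i.d. Each is a standardised sum in $\R^2$ whose fourth moments add up to $O(1/d)$. Its third moment tensor is $\delta(e_1^{\otimes3}+e_2^{\otimes3})$, where $\delta=\E\zeta^3/\sqrt n\sim\theta/\sqrt d$. Let $N=(N_1,N_2)$ be standard normal, and let $\phi$ and $\Phi$ be the univariate normal density and distribution function. Two integrations by parts give
\[
\E\big[\psi(N)(N_1^3-3N_1)\big]=\int_0^\infty(z^2-1)\Phi(z)\phi(z)\,dz=\int_0^\infty z\phi(z)^2\,dz=\frac1{4\pi}.
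\]
Theorem \ref{main} in dimension two therefore yields
\[
\E\psi(\pm W_1)=\E\psi(N)\pm\frac\delta{12\pi}+O(1/d).
\]
It follows that
\[
\sqrt\ell\,\big(\E\psi_e(W_1)-\E\psi_e(N)\big)\to0,\qquad
\sqrt\ell\;\E\psi_o(W_1)\to b:=\frac{\theta}{12\sqrt2\,\pi}.
\]

The vector $W_1$ converges in law to $N$ and has bounded fourth moments. By Lyapunov's theorem, $\ell^{-1/2}\sum_j\psi_o(W_j)$ converges in law to $b+\tau N_1$, where $\tau^2=\E\psi_o(N)^2>0$. Its second moments are bounded, so its first absolute moment converges too. The same holds for the pairs of $Z$, with $0$ in place of $b$. Thus
\[
\E\|S\|-\E\|Z\|\to\E|b+\tau N_1|-\E|\tau N_1| .
\]
As a function of $b$, the limit is even, vanishes at $0$, and has second derivative $2\phi(b/\tau)/\tau$. This derivative is bounded below by a positive absolute constant for $|b|\le1$, so the limit is at least $c\,\theta^2$. \hfill$\square$

\bigskip
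\noindent\emph{Proof of Theorem \ref{rad}.}
After a linear change of variables we may assume that $\sum_ix_ix_i^T=I$, so that $|x_i|^2\le\mu$ and $\sum_i|x_i|^2=d$. After rescaling the norm we may assume that it belongs to $\HH_0$. Take $X_i=\epsilon_ix_i$, for which $M=0$, and take $h(x)=\E\|x+\sqrt\eta Z\|$ with $\eta>0$. Then $|\ip{\nabla h(x)}{v}|\le\|v\|$ for all $x$ and $v$, and Lemma \ref{key} gives
\begin{equation}\label{radder}
2|F'(t)|\le t^{-k/2}\,\E\|V_k\|,\qquad k=1,2 .
\end{equation}

Here $D_i=(\epsilon_i'-\epsilon_i)x_i$ is $0$ or $\pm2x_i$. Hence $V_k=\sum_ic_iD_i$, where
\[
c_i=2^k\big|\ip{x_i^{\otimes k}}{H_k(Z)}\big|
\]
depends only on $Z$. Let $\rho$ be the largest eigenvalue of $\sum_ic_i^2x_ix_i^T$. Conditionally on $Z$, the triangle inequality and Jensen's inequality give
\[
\E\Big\|\sum_ic_iD_i\Big\|\le2\,\E\Big\|\sum_ic_i\epsilon_ix_i\Big\|
\le\sqrt{2\pi}\,\E\Big\|\sum_ic_i\gamma_ix_i\Big\|
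\le\sqrt{2\pi\rho}\;\E\Big\|\sum_i\gamma_ix_i\Big\| .
\]
The last step uses that $\sum_ic_i\gamma_ix_i$ is Gaussian with covariance at most $\rho I$.

Let $v$ be a unit eigenvector for $\rho$, and let $q=\log(ed)\ge1$. The numbers $\ip{x_i}{v}^2$ sum to one, so
\[
\rho^q=\Big(\sum_ic_i^2\ip{x_i}{v}^2\Big)^q\le\sum_ic_i^{2q}\ip{x_i}{v}^2\le\sum_ic_i^{2q}|x_i|^2 .
\]
The moments of a normal variable give $(\E c_i^{2q})^{1/(2q)}\le C(q\mu)^{k/2}=C\lambda^{k/2}$. Consequently
\[
\E\sqrt\rho\le Cd^{1/(2q)}\lambda^{k/2}\le C\sqrt e\,\lambda^{k/2}.
\]
Substituting in \eqref{radder},
\[
|F'(t)|\le C\min\big\{\sqrt{\lambda/t},\,\lambda/t\big\}\;\E\|Z\| .
\]
The minimum has integral $2\lambda+\lambda\log(1/\lambda)$ over $(0,1)$. Letting $\eta\downarrow0$ completes the proof. \hfill$\square$

\end{document}
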